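\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\LZLC}{\mathrm{LZLC}}
\newcommand{\LFO}{\mathrm{LFO}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pre}{\sqsubseteq}

\title{Predicting layered ziplines:\\
a short proof of the mistake and compression bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{KosoyIII} proved that a word can be predicted online with a number of
mistakes and a state size that are both quasilinear in its layered zipline
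complexity. We give a short, self-contained proof, with smaller bounds. It uses
a weighted vote among rules that repeat the symbol last seen in the current
context, and it rests on two elementary facts about tries. An appendix derives
from the same two facts the theorem exactly as originally stated, for Kosoy's
predictor $P^3$.
\end{abstract}

\section{Introduction}

Section~\ref{sec:background} recalls the problem and the known result.
Section~\ref{sec:present} describes the new proof and the sources of its ideas.

\subsection{Introduction to the Problem}
\label{sec:background}

Stringological sequence prediction \citep{KosoyI} asks for algorithms that guess
each symbol of a word from the preceding ones, and whose mistakes and memory are
both small whenever the word has a short description of a given kind. Here the
descriptions are zipline programs, which build words by interleaving.

\citet{KosoyII} solved the problem for right-to-left automaticity, which
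corresponds to interleaving with a single known arity. For the more expressive
arithmetic repetition complexity, she bounded the mistakes but not the memory.
Layered programs lie between the two: each layer has its own unknown arity, taken
from a known finite set $R$. Let $x\in\Sigma^n$, $n\ge2$, have layered zipline
complexity $s$, and put $w:=s+|\Sigma|$ and $r:=\max R$. The main result of
\citet[Theorem~17]{KosoyIII} is that her predictor $P^3$ is efficient, with
mistakes and state size bounded by
\begin{align}
M_{P^3}(x)&=O\bigl(r\log r\cdot w\log(rw)\cdot\log n\cdot\log(rn)\bigr),
\label{eq:oldM}\\
S_{P^3}(x)&=O\bigl(w\,(|R|\,r\log w+\log(rn))\,(\log(2rn))^{|R|}\bigr),
\label{eq:oldS}
\end{align}
where the constants are absolute. Later work in this framework treats fast
Lempel--Ziv prediction \citep{Avnery} and unrestricted zipline programs
\citep{Mayer}. We know of no other proof of these bounds.

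\subsection{Introduction to the Present Proof}
\label{sec:present}

The original proof follows a model of the whole history through a cascade of
repairs. It then couples each transition table to a branch prediction game, and
analyzes a vote over infinite paths with irrational weights.

The predictor of Section~\ref{sec:lfo} needs none of these steps. It stores a few
levels of some tries, and insertion into a trie calls for no repair. Its experts
repeat the last symbol seen in a context, so each of their errors exhibits a fork
of a trie. They are combined by one vote with integer weights. The resulting
bounds (Theorem~\ref{thm:main}) improve on \eqref{eq:oldM} and \eqref{eq:oldS}.
Since the original statement names a particular algorithm,
Appendix~\ref{app:p3} also proves it for $P^3$ itself. Each of the two arguments
can be read directly after Section~\ref{sec:zip}, and neither relies on any
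result of the cited papers.

Several ingredients are Kosoy's: the graph of scales, the tree of arithmetic
subsequences and their least representatives, forecasting at the first edge where
the current subsequence repeats an earlier one, and discarding scales under a
doubling capacity. Lemma~\ref{lem:light}, which replaces her branch prediction
bound, is the heavy--light argument of \citet{ST}. The weight update is the
version of Winnow \citep{Littlestone} that \citet{Blum} gave for experts who may
abstain. Learning only from fresh positions is an analogue of update exclusion in
PPM compression \citep{Moffat}, and the links between our tries imitate suffix
links \citep[see][]{Ukkonen}.

\section{Setting}

\subsection{Preliminaries and Notation}

The alphabet $\Sigma$ is fixed and has $\sigma\ge1$ symbols. Words are indexed
from $0$, $y[:t]$ is the prefix of $y$ of length $t$, and $u\pre v$ means that $u$
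is a prefix of $v$. We write $[m]:=\{0,\dots,m-1\}$ and $\log:=\log_2$. Fix a
finite nonempty set $R$ of integers $\ge2$, with maximum $r$. A \emph{chain} is a
finite or infinite sequence $1=m_0,m_1,\dots$ with all ratios $m_{j+1}/m_j$ in
$R$. Its terms are \emph{scales} and its consecutive pairs are \emph{edges}.

\subsection{Protocol and Efficiency Criteria}

A predictor $\Pi$ holds a binary string, its state. In each round it computes a
prediction from the state, receives the true symbol, and computes the next state.
On input $x$, let $M_\Pi(x)$ count its wrong predictions and let $S_\Pi(x)$ be the
length of the longest state from which it predicts. With respect to a complexity
measure $C$, it is \emph{statistically efficient} if
$M_\Pi(x)\le(C(x)+1)\,\poly(\log|x|)$. It is \emph{computationally efficient} if
each round takes time polynomial in the length of the state, and $S_\Pi(x)$ is at
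most $\poly(|x|)$ and at most $\poly(C(x),\log|x|)$.

\section{Layered Ziplines}
\label{sec:zip}

\subsection{Programs and Complexity}

The \emph{zip} of words $u_0,\dots,u_{a-1}$ is the longest word $z$ such that
$z[aj+i]=u_i[j]$ whenever $i\in[a]$ and $aj+i<|z|$.

\begin{definition}[\citealp{KosoyIII}]
An \emph{$R$-adic layered zipline program} has disjoint layers of vertices
$V_0=\{v_0\},V_1,\dots,V_{d-1}$ and arities $a_0,\dots,a_{d-1}\in R$. Each vertex
of $V_j$ has a list of $a_j$ children in $V_{j+1}\cup\Sigma$, where
$V_d=\emptyset$. The \emph{value} of a symbol is the symbol itself, and the value
of a vertex is the zip of the values of its children. The complexity $\LZLC_R(x)$
is the least width $\max_j|V_j|$ of a program in which $x$ is a prefix of the
value of $v_0$.
\end{definition}

From now on $x\in\Sigma^n$ is the input, $n\ge2$, $s:=\LZLC_R(x)$ and
$w:=s+\sigma\ge2$. A complete $r$-ary tree shows that $s<n$.

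\subsection{Columns and Tries}

Let $y$ be a word and $m\ge1$. The \emph{column} of a residue $q\in[m]$ is the
possibly empty word $X_m(q):=y[q]\,y[q+m]\,y[q+2m]\cdots$. For $i\in[a]$,
\begin{equation}
\label{eq:dec}
X_{am}(q+im)\text{ consists of the symbols of }X_m(q)
\text{ with index}\equiv i\pmod a.
\end{equation}
We call this operation \emph{decimation}. It preserves $\pre$.

The trie $T_m(y)$ is the tree of all prefixes of the columns. For a position $t$,
let $W_m(t)$ be the prefix of its column that ends at $y[t]$, and let $W_m(t)$ be
empty for $t<0$. The \emph{context} of $t$ is $C_m(t):=W_m(t-m)$. It is the parent
of $W_m(t)$, has length $\floor{t/m}$, and depends only on $y[:t]$.

A residue $q$ is a \emph{leader} if there is no $q'<q$ with $X_m(q)\pre X_m(q')$.
Let $\lambda_m(y)$ be the number of leaders. Column lengths do not increase with
$q$, which has two consequences. First, the columns of the leaders are the leaves
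of $T_m(y)$, each occurring once. Second, a relation $X_m(q)\pre X_m(q')$ with
$q'<q$ survives truncating $y$, so leaders remain leaders when $y$ is extended.

\begin{lemma}[A narrow chain]
\label{lem:chain}
There is an infinite chain $(m_j)$ such that $\lambda_{m_j}(y)\le2w$ for every $j$
and every factor $y$ of $x$.
\end{lemma}

\begin{proof}
Take a program of width $s$ for $x$. Put $V_j:=\emptyset$ and $a_j:=r$ for
$j\ge d$, and let $m_j:=a_0\cdots a_{j-1}$. Every column of $x$ modulo $m_j$ is a
prefix of the value of an element of $V_j\cup\Sigma$. This follows from
\eqref{eq:dec} by induction: decimation turns the value of a vertex into a prefix
of the value of a child, and turns a symbol into a word of length at most one.

If $y$ starts at position $p$ of $x$, its column $q$ is a prefix of what remains
of a column of $x$ after deleting the first $\floor{(p+q)/m_j}$ symbols. This
number takes at most two values. So there are at most $2w$ words that have all the
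columns of $y$ among their prefixes, and each extends at most one leaf.
\end{proof}

At each internal node of a trie $T_M(y)$, choose one child whose subtree has the
most leaves, and call the other children \emph{light}. A position $t$ is
\emph{$M$-light} if $W_M(t)$ is light. Thus, of two positions with the same
context modulo $M$ and different symbols, at least one is $M$-light.

\begin{lemma}[Few light positions]
\label{lem:light}
Let $M=am$ and $\lambda_m(y),\lambda_M(y)\le c$. There are at most $ac\log c$
positions $t$ of $y$ such that $t$ is $M$-light and $t\bmod m$ is a leader
modulo $m$.
\end{lemma}

\begin{proof}
These positions lie in at most $ac$ columns modulo $M$. Stepping to a light child
at least halves the number of leaves in the subtree, so each column contains at
most $\log c$ light positions.
\end{proof}

\section{The Last Fresh Occurrence Predictor}
\label{sec:lfo}

\subsection{The Model}

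A position $t$ of $y$ is \emph{$m$-fresh} if no earlier position has the context
$C_m(t)$. Equivalently, $C_m(t)$ has no child in $T_m(y[:t])$. We use three
properties.
\begin{enumerate}
\item[(F1)] Every position is $1$-fresh. A position $0<t<m$ is not $m$-fresh,
since it shares the empty context with position $0$.
\item[(F2)] An $am$-fresh position is $m$-fresh. Indeed, $C_m(t)$ determines
$C_{am}(t)$: take every $a$-th symbol from the end.
\item[(F3)] If $t$ is $m$-fresh, then $t\bmod m$ is a leader. Otherwise an earlier
column would contain an earlier position with the same context.
\end{enumerate}

Each edge $(m,M)$ acts as an expert, by the following rule.
\begin{quote}
If $t$ is $m$-fresh, find the latest $m$-fresh position $t'<t$ with
$C_M(t')=C_M(t)$, and \emph{guess} that $y[t]=y[t']$. If $t$ is not $m$-fresh, or
there is no such $t'$, abstain.
\end{quote}

\begin{lemma}[Experts]
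\label{lem:experts}
\leavevmode
\begin{enumerate}
\item If $m_0,\dots,m_d$ is a chain and $0<t<m_d$, one of its edges guesses at $t$.
\item If $\lambda_m(y),\lambda_M(y)\le c$, the edge $(m,M)$ makes at most
$2rc\log c$ wrong guesses on $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), the chain has an edge $(m,M)$ such that $t$ is $m$-fresh but not
$M$-fresh. The first position with context $C_M(t)$ precedes $t$ and is $M$-fresh,
hence $m$-fresh by (F2). So this edge guesses.

If the guess $y[t]=y[t']$ is wrong, one of $t,t'$ is $M$-light, and both are
$m$-fresh. By (F3) and Lemma~\ref{lem:light}, at most $rc\log c$ positions are
both $M$-light and $m$-fresh. Each serves at most once as $t$ and at most once
as $t'$.
\end{proof}

\subsection{Prediction and Update}

The predictor, $\LFO$, works in \emph{runs}. A run has a capacity $c$ and a
horizon $N$, and the first run has $c=N=2$. Within a run, $y$ denotes the input
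from the start of the run, and rounds are numbered from $0$. Let $E_N$ be the set
of all edges $(m,am)$ with $m<N$ a scale and $a\in R$. A scale is \emph{live} at
time $t$ if it ends a chain with edges in $E_N$ all of whose scales $m$ satisfy
$\lambda_m(y[:t])\le c$. An edge of $E_N$ is live if both its ends are. Since
leaders remain leaders, whatever is live has been live throughout the run.

Each edge has an integer weight $\omega$, equal to $1$ when the run starts. Round
$t$ is as follows.
\begin{enumerate}
\item Predict a symbol that maximizes the total weight of the live edges guessing
it.
\item If the prediction is wrong, set $\omega\gets\ceil{3\omega/2}$ on the live
edges that guessed correctly, and $\omega\gets\ceil{\omega/2}$ on those that
guessed wrongly.
\item If no scale $\ge N$ is live at time $t+1$, start a new run at the next
symbol with parameters $(2c,N)$. Otherwise, if $t+1=N$, start one with $(c,N^2)$.
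\end{enumerate}

\begin{lemma}[Mistakes of a run]
\label{lem:run}
In a run, all weights are at most $rN^2$, and the number of mistakes is
$O(rc\log c\log N+\log^2N)$.
\end{lemma}

\begin{proof}
At a mistake, the weight behind the true symbol is at most the weight behind the
predicted one. So step~2 raises the total weight only through rounding, by at most
$1/2$ per edge. There are at most $rN$ edges and $N$ rounds, so the total stays at
most $rN(1+N/2)\le rN^2$.

Let $T$ be the last round of the run. Some chain $m_0,\dots,m_d$ with $m_d\ge N$
is live at time $T$, and $d\le\log N$ because $m_{d-1}<N$ and $N$ is a power of
two. Consider the mistaken rounds $t<T$. Suppose that in these rounds the edges of
this chain make $A$ correct and $B$ wrong guesses in all. By
Lemma~\ref{lem:experts}, applied to $y[:T]$, we have $B\le2drc\log c$, and the run
has at most $A+B+2$ mistakes. Multiplying the weights of the $d$ edges at time $T$
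gives
\[
(3/2)^A\,2^{-B}\le(rN^2)^d.
\]
Hence $A=O(B+d\log(rN))$, and the claim follows.
\end{proof}

\begin{lemma}[State of a run]
\label{lem:state}
A run can be carried out with a state of $O(|E_N|(rc\log(c\sigma)+\log N))$ bits,
in time polynomial in the length of the state per round.
\end{lemma}

\begin{proof}
\emph{The state.} Store $c,N,t$, the weights, and which scales are live. For each
live $m$, store the nodes of $T_m(y[:t])$ of depth at least $\floor{t/m}-r$, each
with its last symbol and a pointer to its parent. They form at most $r+2$ levels
of at most $c$ nodes. For each live edge $(m,M)$, with $M=am$, also store:
\begin{itemize}
\item at each stored node $W_m(t')$, a \emph{link} to $W_M(t')$, which consists of
the last symbol of $W_m(t')$ and every $a$-th symbol before it (the root links to
the root);
\item at each stored node $C$ of $T_M$, a \emph{memo}: the symbol $y[t']$ at the
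latest $m$-fresh $t'<t$ with $C_M(t')=C$, if there is one.
\end{itemize}
A link leads from depth $k$ to depth $\ceil{k/a}$. So every pointer leads into a
known level, and takes $O(\log c)$ bits if each level is numbered in order of
creation. Reserving a field of fixed size for every scale and edge gives the
stated length.

\emph{A round.} Locate $C_m(t)$ for the live scales in increasing order. The
context $C_1(t)$ is the deepest node of $T_1$. Any other live $M$ ends a live edge
$(m,M)$, with $M=am$. From $C_m(t)=W_m(t-m)$ climb $a-1$ steps, stopping early at
the root, to reach $W_m(t-M)$. Its link leads to $C_M(t)$. All nodes visited are
stored.

For each live edge $(m,M)$ such that $C_m(t)$ has no child, the guess is its memo
at $C_M(t)$, if any. When $y[t]$ arrives, write it into these memos. Then insert
the child $W_m(t)$ of $C_m(t)$ wherever it is missing, and link $W_m(t)$ to
$W_M(t)$ along each live edge. All leaves lie in the last two levels, so we can
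count them and update the live set. Finally, drop the levels that are too old.

This takes polynomial time. So does starting a new run, because every scale below
$N^2$ is a product of two scales occurring in $E_N$.
\end{proof}

\subsection{Guarantees}

\begin{theorem}
\label{thm:main}
For every finite nonempty $R\subseteq\{2,3,\dots\}$, the predictor $\LFO$ is
statistically and computationally efficient with respect to $\LZLC_R$. For $n\ge2$,
$x\in\Sigma^n$ and $w=\LZLC_R(x)+\sigma$, we have, with absolute constants,
\begin{align*}
M_{\LFO}(x)&=O\bigl((rw+\log n)\log w\log n\bigr),\\
S_{\LFO}(x)&=O\bigl((rw\log w+\log n)(\log(4n))^{|R|}\bigr).
\end{align*}
In particular, $\LFO$ meets the bounds \eqref{eq:oldM} and \eqref{eq:oldS}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:chain}, the capacity is doubled only when $c<2w$. The horizon is
squared only when $N\le n$. So $c<4w$ and $N\le n^2$ throughout.

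We sum Lemma~\ref{lem:run} over the runs. The product $c\log N$ doubles from each
run to the next, so the first terms sum to $O(rw\log w\log n)$. All but
$O(\log w)$ runs end by doubling $\log N$, so the second terms sum to
$O(\log w\log^2n)$.

Put $k:=|R|$, $L:=\floor{2\log n}$ and $h:=\log(4n)$. A scale below $N$ is a
product of at most $L$ elements of $R$. Hence
\[
|E_N|\le k\binom{L+k}{k}=k\prod_{i=1}^k\Bigl(1+\frac Li\Bigr)
\le16k\,2^{-k}h^k\le8h^k,
\]
since the factors are at most $2h$ for $i=1$, at most $h$ for $i=2,3$, and at most
$h/2$ afterwards. Lemma~\ref{lem:state} now bounds the state and the time.
Efficiency follows because $s<n$ and $R,\Sigma$ are fixed.
\end{proof}

\section*{AI Disclosure}

This note was written by an AI system. Its proofs have not been machine-checked.

\appendix

\section{The Bounds for \texorpdfstring{$P^3$}{P3}}
\label{app:p3}

This appendix is not needed for Theorem~\ref{thm:main}. It proves the original
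statement from Section~\ref{sec:zip} alone. The main saving is an explicit formula
for the tables of $P^3$, which replaces the analysis of transient configurations
in the original proof.

\begin{theorem}[{\citealp[Theorem~17]{KosoyIII}}]
\label{thm:p3}
With respect to $\LZLC_R$, the predictor $P^3$ is efficient in both senses, and it
satisfies \eqref{eq:oldM} and \eqref{eq:oldS} with absolute constants.
\end{theorem}

\subsection{Algorithm Description}

An \emph{epoch} of $P^3$ reads a suffix $y$ of $x$ with a capacity $c$, which is
$1$ in the first epoch. The state holds $c$, the time $t$, and a graph of scales
and edges. A scale $m$ carries a set $Q_m\subseteq[m]$ and a partial map
$\tau_m:Q_m\to\Sigma$. An edge $e=(m,M)$ carries an entry $\delta_e(v)\in Q_M$ for
each $v\in[M]$ with $v\bmod m\in Q_m$. (Kosoy's $\delta_m^a(q,i)$ is our
$\delta_e(q+im)$.) After round $0$ the only scale is $1$, with $Q_1=\{0\}$ and
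$\tau_1(0)=y[0]$.

\textbf{Subroutines.} $\Eval(p)$ starts with $q=0$ at scale $1$ and follows any
path to a sink. On an edge $e=(m,am)$ it replaces $q$ by $\delta_e(q+im)$, where
$i=\floor{p/m}\bmod a$. At the sink $M$ it returns $\tau_M(q)$. For $q,q'\in Q_m$,
the \emph{divergence} $d_m(q,q')$ is $\infty$ if $q=q'$. Otherwise it is $0$ at a
sink, and elsewhere
\[
d_m(q,q'):=\min_{e=(m,am),\ i\in[a]}
\bigl(a\,d_{am}(\delta_e(q+im),\delta_e(q'+im))+i\bigr).
\]
In round $t\ge1$, write $u_m:=t\bmod m$ and $\ell_m:=\floor{t/m}$. An edge
$e=(m,M)$ is \emph{active} if $u_m\in Q_m$. Its \emph{candidates} are then the
$q\in Q_M$ with $d_M(q,\delta_e(u_M))\ge\ell_M$. We say that $q\in Q_M$
\emph{shows} the symbol $\Eval(\ell_MM+q)$.

\textbf{Prediction.} An active edge with $\delta_e(u_M)\ne u_M$ \emph{forecasts}
the symbol shown by a candidate $q$ that maximizes $|\{v<u_M:\delta_e(v)=q\}|$. Let
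$\eta$ solve $\sum_{a\in R}a^{-\eta}=1$, so that $0\le\eta\le\log|R|\le\log r$.
Draw an infinite chain whose ratios are independent and equal to $a$ with
probability $a^{-\eta}$. It is \emph{unblocked} if it follows stored edges up to a
sink. It then votes for the forecast of its first forecasting edge, and abstains
if there is none. The prediction is a symbol whose voters have the largest
computed probability.

The probabilities are computed backwards from the sinks, where they are $0$ or
$1$. Each is a sum, over some of the outgoing edges $(m,am)$, of $a^{-\eta}$ times
a probability at $am$. Every weight $a^{-\eta}$ and every product is rounded down
by at most $2^{-F}$, where $F:=(\ceil{\log r}+1)\ceil{\log(2rt)}+2$.

\textbf{Update.} On receiving $b=y[t]$, the algorithm performs three steps.
\begin{enumerate}
\item[(U1)] If $t$ is a stored scale, add the edges $e=(t,at)$ for $a\in R$, with
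$\delta_e(v)=v$ for $v<t$ and $\delta_e(v)=0$ for $v\ge t$. A missing scale $at$
is created with copies of $Q_t$ and $\tau_t$. In any case, compute the
divergences, which stay fixed during (U2).
\item[(U2)] Visit the scales $M>1$ in increasing order, writing $u:=u_M$. As long
as $u\notin Q_M$, examine in turn the active edges $e$ into $M$. If
$q':=\delta_e(u)$ does not show $b$, replace this entry by the least candidate
that does. If there is none, add $u$ to $Q_M$, set $\tau_M(u):=b$ if $M>t$, and
copy $\delta_f(u+jM):=\delta_f(q'+jM)$ for every edge $f=(M,aM)$ and $j\in[a]$.
Before leaving $M$, if $u\in Q_M$, set $\delta_e(u):=u$ on all active edges into
$M$.
\item[(U3)] Delete the scales with $|Q_m|>c$. Then repeatedly delete scales $m>1$
with no incoming edge and scales $m\le t$ with no outgoing edge. If nothing
remains, double $c$ and treat this round as round $0$ of a new epoch.
\end{enumerate}
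Edges out of $m$ are created only in round $m$. So at the start of round $t$ every
stored scale is reachable from $1$ and is at most $rt$, and the sinks are the
stored scales $\ge t$.

\subsection{Model Correctness}

Let $\rho_m(v)$ be the least $q$ with $X_m(v)\pre X_m(q)$. It is a leader, and it
equals $v$ exactly when $v$ is a leader. By \eqref{eq:dec}, if $v$ is a leader
modulo $am$, then $v\bmod m$ is a leader modulo $m$. We call this \emph{heredity}.

\begin{lemma}
\label{lem:inv}
At the start of round $t\ge1$, with columns taken in $y[:t]$:
\begin{enumerate}
\item $Q_m$ is the set of leaders, $\tau_m(q)=y[q]$ at every sink, and
$\delta_e(v)=\rho_M(v)$ for every entry of every edge $e=(m,M)$.
\item If $e=(m,M)$ is active and $u_M\notin Q_M$, then the columns of its
candidates are the children of $C_M(t)$, and each candidate shows the last symbol
of its column.
\end{enumerate}
\end{lemma}

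\begin{proof}
Claim~1 holds for $t=1$. Assuming it for $t$, we prove claim~2 for $t$ and claim~1
for $t+1$. Columns and leaders refer to $y[:t]$ unless they are called new.

\emph{Evaluation.} Call an entry \emph{sound} if $X_M(v)\pre X_M(\delta_e(v))$. If
all entries are sound, then $\Eval(p)=y[p]$ for $p<t$. Indeed, by \eqref{eq:dec},
the residue $q$ reached at scale $m$ satisfies $X_m(p\bmod m)\pre X_m(q)$, and at
a sink this says $y[p]=y[q]$.

\emph{Divergence.} The columns of distinct leaders $q,q'$ are distinct leaves, so
they first differ at some index $\ell$. We show $d_m(q,q')=\ell$ by downward
induction on $m$. At a sink both numbers are $0$. On an edge $e=(m,am)$, by
\eqref{eq:dec} and soundness, the columns of $\delta_e(q+im)$ and
$\delta_e(q'+im)$ agree at each index $k$ with $ak+i<\ell$, and differ at $k$ if
$ak+i=\ell$. So the minimum defining $d_m(q,q')$ is $\ell$.

\emph{Candidates.} Suppose $u_M$ is not a leader. Its column $C:=C_M(t)$ has
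length $\ell_M$ and, by soundness, is a prefix of the column of $\delta_e(u_M)$.
Hence the candidates are the leaders whose columns extend $C$. Such a leader $q$
is smaller than $u_M$, since a later column extending $C$ would equal $C$. So its
column is a child of $C$, and $q$ shows $y[\ell_MM+q]$, the last symbol of that
child. Every child of $C$ is a leaf and therefore arises in this way. This proves
claim~2. The argument uses only that the entries are sound and that $Q_M$ and
$d_M$ are correct.

\emph{The update.} At every scale $\ge t$, the leaders are the first occurrences
of symbols, and residues $v\ge t$ have empty columns. So (U1) preserves claim~1,
and the divergences it computes are correct.

Appending $b$ changes one column modulo $M$: that of $u:=u_M$, from $C$ to $Cb$.
Later columns are no longer than $C$, so the new function $\rho'_M$ agrees with
$\rho_M$ except possibly at $u$. If $u$ is a leader, it remains one. Otherwise
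$\rho'_M(u)$ is the leader with column $Cb$ if there is one, and is $u$ if not.

We show, by induction along (U2), that the visit to $M$ keeps all entries sound,
turns $Q_M$ into the new set of leaders, and sets $\delta_e(u)=\rho'_M(u)$ on all
active edges into $M$. If $u$ is a leader, the last instruction of the visit does
this. Otherwise the description of the candidates applies. If a leader has column
$Cb$, it is the only candidate showing $b$, and every examined entry ends up equal
to it. If none has, then $u$ is a new leader. By heredity and the induction
hypothesis, all edges into $M$ are active. The first one examined adds $u$ to
$Q_M$, and all their entries at $u$ are then set to $u$. In each case the values
written at $u$ are sound. The copied entries are sound by \eqref{eq:dec}, since
$C\pre X_M(q')$.

It remains to check that a copied entry $\delta_f(u+jM)$, with $f=(M,aM)$, ends up
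correct. If $u+jM=u_{aM}$, the visit to $aM$ corrects it. Otherwise
$j\not\equiv\ell_M\pmod a$, so decimation omits the last symbol of $X_M(q')$, which
is a child of $C$. Then $u+jM$ and $q'+jM$ have equal columns, and the copied
value is $\rho_{aM}(u+jM)=\rho'_{aM}(u+jM)$.

Finally, a new leader at a sink is $t$ and receives the output $b$. Step (U3) only
deletes, and the sinks it leaves exceed $t$, so they were sinks already.
\end{proof}

\subsection{Mistake and Compression Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:p3}]
\emph{State and time.} Suppose $c\ge2w$. Then the chain of Lemma~\ref{lem:chain},
up to its first scale above $t$, is stored after every round $t$: step (U1)
extends it when needed, and no rule of (U3) applies to it, since
$|Q_m|=\lambda_m\le c$ along it. So this epoch is the last, and $c<4w$ throughout.

There are at most $(\log(2rn))^{|R|}$ scales up to $rn$. Each carries $O(w)$
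residues of $O(\log(rn))$ bits, their outputs, and at most $|R|$ tables of $O(rw)$
entries. An output, or an entry stored as a rank in $Q_M$, takes $O(\log w)$ bits.
This gives \eqref{eq:oldS}. Each subroutine is one pass over the graph, with
numbers of $O(F)$ bits. Bisection with approximate evaluations finds $\eta$ to
$O(F)$ bits, since $f(z)=\sum_aa^{-z}$ satisfies
$f\ln2\le-f'\le f\ln r$. So a round takes polynomial time.

\emph{One edge.} Fix an epoch and an edge $e=(m,M)$. Let $T$ be the last round at
whose start $e$ is stored, so that $\lambda_m(y[:T]),\lambda_M(y[:T])\le c$. Take
lightness in $T_M(y[:T])$, and call a position $p<T$ \emph{relevant} if $p\bmod m$
is a leader for $y[:T]$.

Suppose $e$ forecasts in round $t<T$. Call $p<t$ a \emph{witness} if
$C_M(p)=C_M(t)$ and $p\bmod m\in Q_m$. A residue $v<u_M$ has a column of maximal
length, so $\rho_M(v)$ has the same column. By Lemma~\ref{lem:inv}, the forecast is
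therefore a most frequent symbol among the witnesses. By heredity,
$\ell_MM+\delta_e(u_M)$ is a witness. Since leaders remain leaders, $t$ and all
witnesses are relevant, and every earlier round with this context in which $e$
forecast is a witness.

Fix a context, and let $L$ count the relevant light positions that have it. In
this context, at most $L$ wrong forecasts occur at light positions. At the $k$-th
wrong forecast at a position that is not light, the true symbol has at least $k-1$
witnesses, while the forecast symbol has between $1$ and $L$. So $k\le L+1\le2L$.
Summing over contexts with Lemma~\ref{lem:light}, and allowing for round $T$, the
edge makes at most $3rc\log c+1$ wrong forecasts.

\emph{One chain.} \emph{Charge} an unblocked chain whenever it votes wrongly or
abstains. If it abstains in round $t$, then $u_m\in Q_m$ all along it, including
at its sink $M\ge t$. Leaders are smaller than $t$, so $M=t$. Thus each charge
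belongs to a scale of the chain below $n$ or to the edge leaving it, and the chain
is charged at most $K:=(1+\log n)(3rc\log c+2)$ times in the epoch.

\emph{The vote.} Let $\mu_t$ be the probability of being unblocked in round $t$.
Deleted edges do not return within an epoch, so the set of unblocked chains only
shrinks. A path to a sink $M\le rt$ has probability $M^{-\eta}$, so
$\mu_t\ge(rt)^{-\eta}$. The weights sum to $1$, so each of the at most $\log(rt)$
levels of the recursion adds an error of at most $2|R|\,2^{-F}$. As
$2^F\ge8r^2t\,(rt)^{\log r}$, the total error is at most
$(rt)^{-\log r}/4\le\mu_t/4$. At a mistake, the true symbol therefore leads the
predicted one by at most $\mu_t/2$, and chains of probability at least $\mu_t/4$
are charged.

Group the rounds by the value of $\floor{\log(1/\mu_t)}$. There are at most
$1+\eta\log(rn)$ groups. If a group starts with $\mu_t=\mu$, each of its mistakes
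charges probability at least $\mu/8$, while its charges total at most $K\mu$. So
the epoch has at most $8K(1+\eta\log(rn))$ mistakes in its rounds $t\ge1$. These
rounds, over all epochs, cover every position of $x$ but the first. Summing over
$c=1,2,4,\dots<4w$ and using $\eta\le\log r$ gives \eqref{eq:oldM}. Efficiency
follows because $s<n$ and $R,\Sigma$ are fixed.
\end{proof}

\end{document}
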